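\documentclass[10pt, a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{obs}{Observation}
\newtheorem{claim}{Claim}
\newtheorem*{restated}{Restatement}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Off}{\mathcal{O}}
\newcommand{\tstar}{t^\star}
\newcommand{\Gstar}{G^\star}
\DeclareMathOperator{\sol}{SOL}
\DeclareMathOperator{\opt}{OPT}
\DeclareMathOperator{\cost}{cost}

\title{A Best-Possible Deterministic Algorithm for the Online Joint Replenishment Problem with Linear Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the deterministic competitive ratio of the online joint replenishment problem with linear delay costs. It equals $2+\rho\approx 2.7549$, where $\rho$ is the real root of $\rho^3+\rho^2=1$. The ratio was known to lie between this value (Bienkowski et al., SODA 2014) and $3$ (Buchbinder et al., SODA 2008), and we give an algorithm that matches the lower bound. It uses a rule similar to one in multi-option ski rental: keep a budget backed by the offline optimum, and buy what lasts longest within that budget. When indivisible items leave part of the budget unspent, the algorithm uses the remainder to place its order earlier. With another choice of parameter, the same algorithm is $2.8$-competitive for arbitrary continuous delay functions. Randomizing the budget gives a ratio of $(3+\sqrt5)/2\approx 2.618$, which no deterministic algorithm can attain.
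\end{abstract}

\section{Introduction}
In an \emph{online problem with delay}, requests arrive over time and accumulate a cost until they are served. Serving many requests together is cheaper than serving them separately, so an algorithm has to weigh the cost of waiting against the chance of forming a larger batch. The simplest example is TCP acknowledgment \citep{dooly2001}, whose deterministic and randomized competitive ratios are both known exactly.

The \emph{joint replenishment problem} (JRP) is the next example in this family and a basic model of inventory theory. A supplier ships several types of items. Every order incurs a fixed joint cost, and an additional cost for each item type it contains. An order serves all waiting requests for its items, and the goal is to minimize the total cost of orders and delays. In the standard case of \emph{linear} delays, each request pays in proportion to its waiting time.

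\citet{buchbinder2008} gave a $3$-competitive algorithm for online JRP, and a lower bound of $2.64$ for deterministic algorithms. \citet{bienkowski2014} raised the lower bound to $2.754$, already for linear delays. To our knowledge, neither $3$ nor $2.754$ has been improved since, and no ratio below $3$ was known even with randomization.

In this paper, we close the gap for linear delays by giving a deterministic $(2+\rho)$-competitive algorithm, where $\rho\approx0.7549$ is the real root of $\rho^3+\rho^2=1$. Our use of a budget resembles the treatment of multi-option ski rental by \citet{shin2023}, which builds on \citet{zhang2011} and \citet{anand2021}. Their algorithms repeatedly buy the longest-lasting solution within a budget that can be charged to the optimum, and they improve the ratio by randomizing this budget. In JRP, the longest-lasting purchase consists of the items that would otherwise force the next order soonest. Adding such items to an order in advance is an idea of \citet{buchbinder2008}. We let the budget decide both which items are bought and when the order is placed.

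Section~\ref{sec:det} presents the deterministic algorithm, which has two new ingredients. The first handles indivisible items. Suppose that an order has a spare budget of $\rho$, but the next item costs slightly more. We then place the order \emph{earlier}, which saves a delay of $\rho/(1+\rho)$. The spare budget of the following order turns out to be $\rho+\rho/(1+\rho)+\rho^2-1$, and this equals $\rho$ exactly when $\rho^3+\rho^2=1$. The second ingredient handles new requests that arrive after the time for an early order has passed. We show that such requests either leave our plan intact or cost the optimum enough to pay for a different plan. Linearity enters only one step of the analysis. Without it, we obtain a ratio of $2.8$ for all continuous delay functions.

In Section~\ref{sec:rand}, we spend the unused budget on a lottery for the next item instead. This gives a randomized $(3+\sqrt5)/2$-competitive algorithm for all continuous delay functions, so randomization strictly helps in JRP. We do not claim that this ratio or the ratio $2.8$ is tight.

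Section~\ref{sec:lb} states the matching lower bound. It is due to \citet{bienkowski2014}, and we include a proof so that the exact constant can be checked here.

\paragraph{Related Work}
TCP acknowledgment is JRP with a single item. Its optimal ratio is $2$ for deterministic algorithms \citep{dooly2001} and $e/(e-1)$ for randomized ones \citep{seiden2000,karlin2003}. Offline JRP is NP-hard \citep{arkin1989}. If requests have deadlines instead of delay costs, the optimal deterministic ratio is $2$ \citep{bienkowski2014}. As in the work cited above, we assume that the delay function of a request is revealed upon arrival; otherwise no constant ratio is possible \citep{le2023}.

JRP is the case $D=2$ of multi-level aggregation on trees of depth $D$ \citep{bienkowski2020}, for which \citet{ahmadian2026} recently gave a $2D$-competitive algorithm. Spending a budget on requests that are not yet urgent is a common technique there \citep{azar2019}. Randomized geometric budgets have been applied to aggregation on a line by \citet{lu2026}.

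\section{Preliminaries}\label{sec:prelim}
We are given finitely many items, where item $i$ has cost $c_i\ge0$. The joint cost is normalized to $1$. A request $q$ has an item, a release time $a_q>0$, and a delay function $d_q$. This function is continuous, nondecreasing, unbounded, and zero up to time $a_q$. It is \emph{linear} if $d_q(t)=h_q(t-a_q)$ for $t\ge a_q$.

An \emph{order} of a set $S$ of items at time $t$ costs $1+c(S)$, where $c(S):=\sum_{i\in S}c_i$. It serves every unserved request $q$ for an item of $S$ with $a_q\le t$, and each such request pays $d_q(t)$. The input is finite and every request must be served. An online algorithm learns $q$, including $d_q$, at time $a_q$. It is \emph{$R$-competitive} if $\E[\sol]\le R\cdot\opt$ on every input, where $\sol$ is its cost and $\opt$ is the offline optimum. We allow several orders at the same instant, since merging them only lowers the cost. We write $x^+:=\max\{x,0\}$ and $x\wedge y:=\min\{x,y\}$.

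\paragraph{Pending Requests}
Fix the orders that the algorithm has placed so far, and let $t_0$ be the time of the last one ($t_0:=0$ if there is none). Consider a time $s\ge t_0$, which we call a \emph{cut}. A request is \emph{pending at $s$} if it is released by time $s$ and not served by these orders. For $t\ge t_0$, let $w_i^s(t)$ be the sum of $d_q(t)$ over the requests $q$ for item $i$ that are pending at $s$. Put
\[
w^s(S,t):=\sum_{i\in S}w^s_i(t),\qquad \sigma_i^s(t):=(w_i^s(t)-c_i)^+,\qquad \sigma^s(t):=\sum_i\sigma_i^s(t).
\]
We call $\sigma_i^s(t)$ the \emph{surplus} of $i$. Item $i$ is \emph{mature} at $t$ for the cut $s$ if it has a request pending at $s$ and $w_i^s(t)\ge c_i$.

We omit the superscript when $s=t$. Thus $w_i(t)$ is the actual pending delay at time $t$. It is continuous and nondecreasing, and $w_i^s(t)=w_i(t)$ for $t\le s$.

\begin{obs}\label{obs:late}
For $s\le s'$, the difference $\sigma_i^{s'}(t)-\sigma_i^s(t)=\min\{w_i^{s'}(t)-w_i^s(t),\,\sigma_i^{s'}(t)\}$ is nonnegative and nondecreasing in $t$.
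\end{obs}

\paragraph{Credit}
Fix a target ratio $R$ and an offline schedule $\Off$. For $t\ge s\ge t_0$, keep only the requests released by time $s$ and the orders of $\Off$ placed by time $s$. Let $\cost^s(t)$ be the resulting cost of $\Off$, where each request left unserved pays its delay at time $t$.

We set part of this cost aside for the items that the algorithm has yet to buy. The \emph{earmark} of item $i$ is
\[
m_i^s(t):=\begin{cases}
c_i,&\text{if by time $s$, $\Off$ has served a request for $i$ that is pending at $s$,}\\
c_i\wedge w_i^s(t),&\text{otherwise.}
\end{cases}
\]
Let $A$ be the cost of the algorithm's orders so far, including the delays of the requests they served. The \emph{credit} is
\[
\Psi^s(t):=R\cdot\cost^s(t)-A-R\sum_i m_i^s(t).
\]
If $\Psi^{t_0}(t_0)\ge0$ after the last order, then $A$ is at most $R$ times the cost of $\Off$. Our algorithms never compute $\Psi$. They maintain lower bounds on it that hold for every $\Off$.

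\begin{lem}\label{lem:credit}
The credit has the following properties.
\begin{enumerate}[(a)]
\item $\Psi^s(t)$ is nondecreasing in $t$.
\item For $t_0\le s\le s'\le t$, we have
$\Psi^{s'}(t)\ge\min\bigl\{\Psi^s(t)+R(\sigma^{s'}(t)-\sigma^s(t)),\ \Psi^s(s)+R\bigr\}$.
\item If the algorithm orders $T$ at time $s$, then for every $t\ge s$ the value $\Psi^s(t)$ changes by at least
\[
R\sum_{i\in T}\bigl(c_i\wedge w_i^s(t)\bigr)-1-c(T)-w(T,s),
\]
where $w$ refers to the requests pending just before the order.
\end{enumerate}
\end{lem}
The two terms in (b) correspond to whether $\Off$ places an order in $(s,s']$. The proof is in Appendix~\ref{app:prelim}.

\section{Deterministic Algorithm}\label{sec:det}
The algorithm has one parameter $\rho$. For linear delays, $\rho$ is the real root of $\rho^3+\rho^2=1$. For general delays, $\rho:=4/5$. Let
\[
\lambda:=1+\rho,\qquad R:=2+\rho,\qquad V:=\rho\,(\lambda^2+1)/\lambda .
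\]
In the linear case we have
\begin{equation}\label{eq:ident}
\lambda\rho^2=1,\qquad \lambda(1-\rho)=\rho^3,\qquad (1-\rho)(\lambda^2+1)=1,\qquad V=\lambda .
\end{equation}
In the general case, $V=424/225$. Both choices satisfy
\begin{equation}\label{eq:facts}
\lambda\le V\le\lambda^2-\rho,\qquad V/\lambda\le\rho+\rho^2\le 3/2,\qquad 5/2<R\le\lambda^2 .
\end{equation}

\subsection{Certificates}\label{sec:cert}
After each order, the algorithm stores a \emph{certificate} $(K,G)$. Here $G\in[t_0,\infty]$ is a time by which it must order again, and $K:[t_0,G]\to[0,5/2]$ is continuous and nondecreasing. Define
\[
Q^s(t):=K(t)+R\sigma^s(t),\qquad B_S^s(t):=K(t)-1+\sum_{i\in S}\bigl(\lambda w_i^s(t)-c_i\bigr).
\]
The certificate is \emph{sound} if $\Psi^{t_0}(t)\ge Q^{t_0}(t)$ for all $t\in[t_0,G]$ and all $\Off$. One should read $B^s_S(t)$ as the budget that is left after ordering $S$ at time $t$. The largest budget at time $t$ is
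\[
B^*(t):=\max_S B_S(t)=K(t)-1+\sum_i(\lambda w_i(t)-c_i)^+ .
\]

Let $F\in[t_0,G]$, and let $M$ be the set of items mature at $F$ for a cut $s$. We say that $F$ is \emph{ripe} for $s$ if $M\neq\emptyset$ and there are $b\ge\rho$ and $z\in[t_0,F]$ such that
\begin{enumerate}[(R1)]
\item $B_M^s(F)\ge b$,
\item $K(F)-K(z)\le(\lambda^2+1)(b-\rho)$, and
\item $w^s(M,F)-w^s(M,z)\ge V-\lambda b$.
\end{enumerate}
Condition (R1) guarantees a spare budget $b$ at time $F$. Conditions (R2) and (R3) say that, unless $b$ is large, much of this budget stems from delay that an earlier order would avoid. If $b\ge V/\lambda$, they hold with $z=F$. A mature item contributes at least $\rho c_i\ge0$ to the budget, so a time that is ripe for $s$ is ripe for every later cut.

The algorithm maintains the following invariant after each order, and initially.
\begin{quote}
\textbf{Invariant.} The certificate is sound. If nothing is pending, it is the \emph{trivial} certificate $K\equiv0$, $G=\infty$. Otherwise $G$ is finite and ripe for the cut $t_0$.
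\end{quote}

The \emph{deadline} $F^s$ of a cut $s$ is the minimum of $G$ and the first time $t$ with $Q^s(t)\ge Q(t_0)+R$.

\begin{lem}\label{lem:ripe}
If some request is pending at $s$, then $F^s$ is finite and ripe for $s$.
\end{lem}
\begin{proof}
The deadline $F:=F^s$ is finite because delays are unbounded. If $F=G$, the invariant applies. Otherwise $Q^s(F)=Q(t_0)+R$. With $x:=\sigma^s(F)-\sigma(t_0)$, this reads $K(F)-K(t_0)=R(1-x)$. Hence $x\le1$. Also $x>0$, since $K\le5/2<R$, and so $M\ne\emptyset$.

Take $b:=\lambda-x\ge\rho$ and $z:=t_0$. Condition (R1) holds since
\[
B_M^s(F)\ge K(F)+\lambda\sigma^s(F)-1\ge R(1-x)+\lambda x-1=b .
\]
Condition (R2) holds since $R(1-x)=R(b-\rho)$ and $R\le\lambda^2$. The left-hand side of (R3) is at least $x$, and its right-hand side is $V-\lambda^2+\lambda x\le\lambda x-\rho\le x$ by \eqref{eq:facts}.
\end{proof}

\subsection{Algorithm Description}\label{sec:alg}
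The algorithm runs in \emph{cycles}. Each cycle has three phases and ends with one order.

\paragraph{Waiting Phase}
Wait until the first time $u\ge t_0$ with $B^*(u)\ge0$. Requests pending at $u$ are \emph{early}. Requests released later in the cycle are \emph{late}. Let $F:=F^u$ and $\Lambda:=Q(u)+R$.

This phase ends unless no request is ever pending again. Indeed, apply Lemma~\ref{lem:ripe} to a cut beyond the last release time. At the deadline of that cut, $B^*$ is at least $\rho$. So $u$ is no later than that deadline, which also gives $u\le F$. Some request is pending at $u$, because otherwise the certificate is trivial and $B^*(u)=-1$. Hence $F$ is ripe for $u$.

\paragraph{Planning Phase}
For an item $i$ with an early request, let $\mu_i$ be the first time $t\ge u$ with $w_i^u(t)\ge c_i$. For the other items, let $\mu_i:=\infty$. List the items with early requests in nondecreasing order of $\mu_i$. The set $M$ of items mature at $F$ for the cut $u$ is a prefix of this list.

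Start with $S:=M$, and add the next item of the list as long as this keeps $B_S^u(F)\ge0$. Let $j$ be the first item that is rejected, and let $\Gstar:=\mu_j>F$. If no item is rejected, let $\Gstar:=\infty$. The plan is to order $S$ at the first time $\tstar\in[u,F]$ with $B_S^u(\tstar)\ge0$.

\paragraph{Ordering Phase}
The effect of late requests is measured by
\[
H^s(t):=Q^u(t\wedge F)+R\bigl(\sigma^s(t)-\sigma^u(t)\bigr)\qquad(s\ge u).
\]
This function is nondecreasing in $s$ and in $t$ by Observation~\ref{obs:late}, and it equals $Q^s(t)$ for $t\le F$. Let $t^\dagger$ be the minimum of $F$ and the first time $t\ge u$ with $Q(t)\ge\Lambda$. For an order of a set $T$ at time $s$, write
\begin{equation}\label{eq:E}
E_T^s(t):=\min\{H^s(t),\Lambda\}+R\sum_{i\in T}\bigl(c_i\wedge w_i^s(t)\bigr)-1-c(T)-w(T,s),
\qquad \tilde\sigma(t):=\sum_{i\notin T}\sigma_i^s(t).
\end{equation}

\emph{Planned order.} Suppose that $\tstar\le t^\dagger$, and that $H^{\tstar}(t)\le\Lambda$ for all $t\in[\tstar,\Gstar]$. Both conditions can be checked by time $\tstar$. The algorithm then orders $S$ at time $\tstar$, and sets $G':=\Gstar$ and
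\begin{equation}\label{eq:Kplan}
K'(t):=K(t\wedge F)+R\sum_{i\in S}\Bigl(\sigma_i^u(t\wedge F)+\bigl(c_i\wedge w_i^u(t)\bigr)\Bigr)-1-c(S)-w^u(S,\tstar).
\end{equation}

\emph{Fallback order.} Otherwise, the algorithm orders at time $s:=t^\dagger$. Let $L$ be the first time $t\ge s$ with $H^s(t)\ge\Lambda$. For each item with a request pending at $s$, let $n_i:=c_i-\lambda w_i(s)$. Let $T^+$ be the set of these items with $n_i\le0$. Each of the others receives a \emph{due time}
\[
\delta_i:=\begin{cases}\mu_i,&\text{if }\mu_i<L,\\ \text{the first $t\ge L$ with } w_i^s(t)\ge c_i,&\text{otherwise.}\end{cases}
\]
List them in nondecreasing order of $\delta_i$, and let $P$ be the longest prefix with $\sum_{i\in P}n_i\le B^*(s)$. The algorithm orders $T:=T^+\cup P$. If an item $j'$ follows $P$ in the list, it sets $G':=\delta_{j'}$ and $K':=E_T^s-R\tilde\sigma$.

After either kind of order, the new certificate is trivial if nothing is pending. Otherwise it is $(\min\{K',5/2\},G')$.

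\begin{thm}\label{thm:linear}
Let $\rho$ be the real root of $\rho^3+\rho^2=1$. For linear delays, the algorithm is $(2+\rho)$-competitive.
\end{thm}

\begin{thm}\label{thm:general}
With $\rho=4/5$, the algorithm is $2.8$-competitive for arbitrary continuous delay functions.
\end{thm}

\subsection{Analysis}\label{sec:analysis}
We show that every cycle restores the invariant. We begin by bounding the credit after an order.

\begin{lem}\label{lem:after}
If the algorithm orders $T$ at a time $s\in[u,F]$, then afterwards $\Psi^s(t)\ge E_T^s(t)$ for all $t\ge s$.
\end{lem}
\begin{proof}
Consider the credit before the order. For $t\in[u,F]$, soundness and Lemma~\ref{lem:credit}(b) give
\[
\Psi^u(t)\ge\min\{Q^u(t),\,Q(t_0)+R\}=Q^u(t).
\]
By Lemma~\ref{lem:credit}(a), $\Psi^u(t)\ge Q^u(t\wedge F)$ for all $t\ge u$. A second application of (b) gives $\Psi^s(t)\ge\min\{H^s(t),\Lambda\}$. Now apply (c).
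\end{proof}

The plan is described by three nonnegative numbers:
\[
\ell:=B_S^u(F),\qquad \Delta:=w^u(S,F)-w^u(S,\tstar),\qquad r:=\sum_{i\in S\setminus M}\bigl(c_i-w_i^u(F)\bigr).
\]
They are the unspent budget, the delay saved by ordering early, and the delay that the items bought in advance lack for maturity. Let $b$ and $z$ witness that $F$ is ripe for $u$. Adding an item $i$ to $S$ lowers the budget by $c_i-\lambda w_i^u(F)\le c_i-w_i^u(F)$. So (R1) gives
\begin{equation}\label{eq:lr}
\ell+r\ge b\ge\rho .
\end{equation}
The next lemma shows that ordering early compensates for the unspent budget.

\begin{lem}\label{lem:gain}
We have $\lambda\ell+\Delta+Rr\ge V+\rho r/\lambda$.
\end{lem}
\begin{proof}
Suppose that $\tstar\le z$. Then (R3) gives $\Delta\ge V-\lambda b$, and \eqref{eq:lr} gives $\lambda\ell+Rr\ge\lambda b+r$. Adding the two proves the lemma.

Now suppose that $\tstar>z$, so that $\tstar>t_0$. We claim that $B_S^u(\tstar)=0$. If $\tstar>u$, this follows from continuity. If $\tstar=u$, it follows from $B^u_S(u)\le B^*(u)=0$. By (R2),
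\[
\ell=\lambda\Delta+K(F)-K(\tstar)\le\lambda\Delta+(\lambda^2+1)(b-\rho).
\]
Together with \eqref{eq:lr}, this yields
\[
\lambda\ell+\Delta\ge\frac{\lambda^2+1}{\lambda}(\ell-b+\rho)\ge\frac{\lambda^2+1}{\lambda}(\rho-r)=V-\Bigl(\lambda+\frac1\lambda\Bigr)r .
\]
It remains to note that $R-\lambda-1/\lambda=\rho/\lambda$.
\end{proof}

We call the pair $(K',G')$ \emph{good} if $K'$ is nonnegative, continuous and nondecreasing, the pair is sound, and $G'$ is finite and ripe for the cut at the time of the order. This is the invariant except for the bound $K'\le5/2$.

\begin{lem}\label{lem:planned}
A planned order serves at least one request. After it, either nothing is pending and the credit is nonnegative, or $(K',G')$ is good.
\end{lem}
\begin{proof}
The order contains $M\neq\emptyset$. Let $s:=\tstar$. The function $K'$ in \eqref{eq:Kplan} is continuous and nondecreasing, and $K'(s)=B_S^u(s)\ge0$.

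\emph{Soundness.} Fix $t\in[s,\Gstar]$. By assumption, the minimum in \eqref{eq:E} equals $H^s(t)$. An item $i\notin S$ has $\mu_i\ge\Gstar$, so $\sigma_i^u(t)=0$, and it contributes $R\sigma_i^s(t)$ to $H^s(t)$. For $i\in S$ we have
\[
\sigma_i^s(t)-\sigma_i^u(t)+\bigl(c_i\wedge w_i^s(t)\bigr)=\bigl(c_i\wedge w_i^u(t)\bigr)+\bigl(w_i^s(t)-w_i^u(t)\bigr).
\]
The last term is at least $w_i(s)-w_i^u(s)$, the delay paid for the late requests for $i$. Therefore $E_S^s(t)\ge K'(t)+R\tilde\sigma(t)$. Since $\tilde\sigma$ is the surplus after the order, Lemma~\ref{lem:after} gives soundness.

If $\Gstar=\infty$, no late request has arrived, since it would make $H^s$ unbounded. So nothing is pending, and we are done. Assume from now on that $\Gstar=\mu_j$ is finite.

\emph{Ripeness.} For $t\in[F,\Gstar]$, Equation~\eqref{eq:Kplan} becomes
\begin{equation}\label{eq:tail}
K'(t)=\ell+\Delta+R\sum_{i\in S\setminus M}\Bigl(\bigl(c_i\wedge w_i^u(t)\bigr)-w_i^u(F)\Bigr).
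\end{equation}
All items of $S$ have $\mu_i\le\Gstar$, so $K'$ rises from $\ell+\Delta$ to $\ell+\Delta+Rr$ on this interval.

Let $y:=c_j-w_j^u(F)$ be the delay that the early requests for $j$ accumulate during $[F,\Gstar]$. Since $j$ was rejected, $c_j-\lambda w_j^u(F)>\ell$. With \eqref{eq:lr}, we obtain
\begin{equation}\label{eq:y}
c_j\ge y>\ell\ge\rho-r .
\end{equation}
Item $j$ is mature at $\Gstar$. By \eqref{eq:y} and Lemma~\ref{lem:gain}, the new budget at $\Gstar$ is at least
\[
K'(\Gstar)-1+\rho c_j\ \ge\ \lambda\ell+\Delta+Rr-1\ \ge\ V-1+\rho r/\lambda\ =:\ b' .
\]
We have $b'\ge\rho$ by \eqref{eq:facts}, so (R1) holds with $b'$. It remains to choose $z'$ for (R2) and (R3). In (R3), we count only the early requests for $j$.

\emph{Case 1: linear delays.} By \eqref{eq:ident}, we have $b'=\rho+\rho^3r$. The right-hand sides of (R2) and (R3) are then $\lambda r$ and $\rho^3-\rho r$. Let $z':=\Gstar-(\Gstar-F)/\lambda$. The function \eqref{eq:tail} is concave, so
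\[
K'(\Gstar)-K'(z')\le Rr/\lambda\le\lambda r .
\]
During $[z',\Gstar]$, the early requests for $j$ accumulate a delay of $y/\lambda\ge\rho^2(\rho-r)\ge\rho^3-\rho r$.

\emph{Case 2: general delays.} Here $b'=199/225+4r/9$. The right-hand sides of (R2) and (R3) are
\[
\frac{2014}{5625}+\frac{424}{225}\,r\qquad\text{and}\qquad \frac{329}{1125}-\frac45\,r .
\]
If $r\ge3/8$, the second is negative, and we take $z':=\Gstar$. If $r<3/8$, we take $z':=F$. Then (R2) holds because $(R-424/225)\,r<0.35<2014/5625$. Condition (R3) holds because $y>4/5-3/8>329/1125$.
\end{proof}

A fallback order happens only if late requests raise $H^s$ to $\Lambda$ by time $\Gstar$. This amounts to an additional credit of $R$ since time $u$, which is enough to do without the early order.

\begin{lem}\label{lem:fallback}
A fallback order is well defined and serves at least one request. After it, either nothing is pending and the credit is nonnegative, or $(K',G')$ is good.
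\end{lem}
We prove this lemma in Appendix~\ref{app:det}.

\begin{proof}[Proof of Theorems~\ref{thm:linear} and~\ref{thm:general}]
The invariant holds initially. Suppose that it holds at the start of a cycle, and apply Lemma~\ref{lem:planned} or~\ref{lem:fallback}.

If nothing is pending after the order, the trivial certificate is sound by Lemma~\ref{lem:credit}(a). Otherwise $(K',G')$ is good, and replacing $K'$ with $\min\{K',5/2\}$ preserves soundness. The replacement changes nothing unless $K'(G')>5/2$. In that case $G'$ is still ripe, with $b=3/2\ge V/\lambda$ and $z=G'$. So the invariant is restored.

Every cycle in which a request is pending ends in finite time and serves a request. Hence all requests are served after finitely many orders. After the last one, $\Psi^{t_0}(t_0)\ge0$ for an optimal $\Off$, which gives $\sol\le R\cdot\opt$.
\end{proof}

\section{Randomized Algorithm}\label{sec:rand}
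With randomization, the unspent budget can buy the next item with a suitable probability, and early orders become unnecessary. In this section, $\rho:=(\sqrt5-1)/2$, $\lambda:=1+\rho$ and $R:=2+\rho$. Note that $R\rho=\lambda$.

\paragraph{Algorithm Description}
The algorithm keeps a certificate $(K,G)$ with $0\le K\le\lambda$. The certificate is either trivial or satisfies $K(G)=\lambda$. In each cycle, the algorithm waits until the time $F$ that is the minimum of $G$ and the first $t$ with $Q(t)\ge Q(t_0)+R$. It then runs the planning phase of Section~\ref{sec:alg} with $u:=F$, which yields $M$, $S$, $\ell$, $r$, and possibly a rejected item $j$.

If no item is rejected, the algorithm orders $S$ and adopts the trivial certificate. Otherwise, let
\[
p:=\frac{\ell}{c_j-\lambda w_j(F)}\in[0,1),\qquad X(t):=Rw_j^F(t)-w_j(F)-c_j .
\]
The algorithm orders $S\cup\{j\}$ with probability $p$, and $S$ with probability $1-p$. We call this coin flip a \emph{lottery}, and say that it is \emph{won} in the first case. In both cases, the new certificate is $(\min\{K',\lambda\},\mu_j)$, where
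\begin{equation}\label{eq:Krand}
K'(t):=\ell+R\sum_{i\in S\setminus M}\Bigl(\bigl(c_i\wedge w_i^F(t)\bigr)-w_i(F)\Bigr)+pX(t).
\end{equation}

\begin{thm}\label{thm:rand}
For arbitrary continuous delay functions, this algorithm is $(3+\sqrt5)/2$-competitive against an oblivious adversary.
\end{thm}
The term $pX(t)$ is the expected gain from the lottery, and the certificate counts it whatever the outcome. Appendix~\ref{app:rand} justifies this and proves the theorem.

\section{Lower Bound}\label{sec:lb}
Together with Theorem~\ref{thm:linear}, the following result determines the deterministic ratio for linear delays. Together with Theorem~\ref{thm:rand}, it separates randomized from deterministic algorithms.

\begin{thm}[\citealp{bienkowski2014}]\label{thm:lb}
Let $\rho$ be the real root of $\rho^3+\rho^2=1$. No deterministic algorithm for JRP with linear delays has a competitive ratio below $2+\rho$, even if an additive constant is allowed.
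\end{thm}
The adversary uses one free item and many items of cost $\rho$, whose requests become urgent one after another. An algorithm that tries to beat $2+\rho$ can never afford to buy an item in advance. Appendix~\ref{app:lb} gives the details.

\appendix

\section{Deferred Proof in Section~\ref{sec:prelim}}\label{app:prelim}
\begin{proof}[Proof of Lemma~\ref{lem:credit}]
Say that item $i$ is \emph{hit at $s$} if, by time $s$, $\Off$ has served a request for $i$ that is pending at $s$. If $i$ is not hit at $s$, then $\cost^s(t)$ contains the term $w_i^s(t)$.

(a) The earmark of a hit item does not depend on $t$. The earmark of any other item grows by at most the growth of $w_i^s(t)$. No other term of $\cost^s(t)$ decreases.

(b) Suppose first that $\Off$ places no order in $(s,s']$. Then the same items are hit at $s$ and at $s'$, and
\[
\cost^{s'}(t)-\cost^s(t)=\sum_i\bigl(w_i^{s'}(t)-w_i^s(t)\bigr).
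\]
The earmark of $i$ grows by at most $(c_i\wedge w_i^{s'}(t))-(c_i\wedge w_i^s(t))$. Since $w-(c\wedge w)=(w-c)^+$, we obtain the first term of the minimum.

Now suppose that $\Off$ places an order in $(s,s']$. We compare $\Psi^{s'}(t)$ with $\Psi^s(s)$. No term of the cost of $\Off$ decreases, and its joint costs grow by at least $1$. It suffices to cover the growth of each earmark by a separate part of the remaining increase.
\begin{itemize}
\item If $i$ is hit at $s$, its earmark does not change.
\item If $i$ is hit at $s'$ but not at $s$, then $\Off$ pays $c_i$ in $(s,s']$.
\item If $i$ is not hit at $s'$, the delay that $\Off$ pays for its pending requests grows by $w_i^{s'}(t)-w_i^s(s)$.
\end{itemize}

(c) The order raises $A$ by $1+c(T)+w(T,s)$. For each $i\in T$, the earmark drops from at least $c_i\wedge w_i^s(t)$ to zero. Nothing else changes.
\end{proof}

\section{Deferred Proof in Section~\ref{sec:det}}\label{app:det}
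\begin{restated}[Lemma~\ref{lem:fallback}]
A fallback order is well defined and serves at least one request. After it, either nothing is pending and the credit is nonnegative, or $(K',G')$ is good.
\end{restated}

Recall that $s=t^\dagger\in[u,F]$. We use the identity
\begin{equation}\label{eq:pi}
(\lambda w_i(t)-c_i)^+=\lambda\sigma_i(t)+\pi_i(t),\qquad\text{where }\ \pi_i(t):=\bigl(\lambda(c_i\wedge w_i(t))-c_i\bigr)^+ .
\end{equation}
Note that $\pi_i$ is nondecreasing. We first prove four claims.

\begin{claim}\label{cl:L}
The time $L$ is finite, and $L\le\Gstar$, $H^s(L)=\Lambda$, and $s=F\wedge L$.
\end{claim}
\begin{proof}
By the choice of $t^\dagger$, we have $H^s(s)=Q(s)\le\Lambda$, with equality if $s<F$. If equality holds, then $L=s\le F\le\Gstar$, and we are done.

Otherwise $s=F\ge\tstar$. Since the planned order was not placed, $H^{\tstar}(t)>\Lambda$ for some $t\le\Gstar$. Then $H^s(t)>\Lambda$ as well. By continuity and monotonicity, $H^s$ first reaches $\Lambda$ at a time in $(s,t)$.
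\end{proof}

\begin{claim}\label{cl:budget}
We have $B^*(s)\ge\rho$ and $T^+\ne\emptyset$.
\end{claim}
\begin{proof}
If $s=F$, then $B^*(s)\ge B_M^u(F)\ge\rho$ and $\emptyset\neq M\subseteq T^+$. Otherwise $Q(s)-Q(u)=R$. By \eqref{eq:pi} and $B^*(u)\ge0$,
\[
B^*(s)\ge K(s)-K(u)+\lambda(\sigma(s)-\sigma(u))\ge\frac{\lambda}{R}\bigl(Q(s)-Q(u)\bigr)=\lambda .
\]
Moreover, $K(s)-K(u)\le5/2<R$. So some item has positive surplus at $s$, and it belongs to $T^+$.
\end{proof}

\begin{claim}\label{cl:prefix}
Every item with $\mu_i<L$ belongs to $T$.
\end{claim}
\begin{proof}
Let $U:=\{i:\mu_i<L\}$. If $s=L$, the items of $U$ are mature at $s$, so they lie in $T^+$.

Otherwise $s=F<L\le\Gstar$. Then $U$ is a prefix of the list of the planning phase, with $M\subseteq U\subseteq S$. Hence $B_U^u(F)\ge0$, and
\[
B^*(s)-\sum_{i\in U\setminus T^+}n_i=B^s_{T^+\cup U}(F)\ge B_U^s(F)\ge B_U^u(F)\ge0 .
\]
The items of $U\setminus T^+$ are exactly those with due time less than $L$. They come first in the fallback list, so they all belong to $P$.
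\end{proof}

It follows that $\sigma_i^u(t)=0$ for $i\notin T$ and $t\le L$. Therefore
\begin{equation}\label{eq:Hsplit}
H^s(t)-R\tilde\sigma(t)=Q^u(t\wedge F)+R\sum_{i\in T}\bigl(\sigma_i^s(t)-\sigma_i^u(t)\bigr)\qquad\text{for }t\in[s,L].
\end{equation}
The right-hand side is nondecreasing by Observation~\ref{obs:late}. Also $\tilde\sigma(s)=0$, because all items mature at $s$ lie in $T^+$.

\begin{claim}\label{cl:surplus}
We have $\sigma(s)+\tilde\sigma(L)\le\sigma(u)+1$.
\end{claim}
\begin{proof}
Comparing \eqref{eq:Hsplit} at $L$ and at $s$ gives $\Lambda-R\tilde\sigma(L)\ge H^s(s)=K(s)+R\sigma(s)$. The claim follows from $\Lambda=K(u)+R\sigma(u)+R$ and $K(s)\ge K(u)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fallback}]
By Claims~\ref{cl:L} and~\ref{cl:budget}, the order is well defined and serves a request. Since $\tilde\sigma(s)=0$, we have
\[
E_T^s(s)=B_T^s(s)=B^*(s)-\sum_{i\in P}n_i\ge0 .
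\]
By Lemma~\ref{lem:after}, the credit after the order is nonnegative. This settles the case where nothing remains pending.

Assume now that $j'$ exists. Claim~\ref{cl:prefix} gives $G'\ge L$. The pair $(K',G')$ is sound by Lemma~\ref{lem:after}, the function $K'$ is continuous, and $K'(s)\ge0$. By \eqref{eq:Hsplit}, $K'$ is nondecreasing on $[s,L]$. If $G'>L$, no item outside $T$ matures before $G'$. Then $\tilde\sigma$ vanishes on $[s,G']$, and $K'=E_T^s$ is nondecreasing on this whole interval. In either case, $\tilde\sigma(G')=\tilde\sigma(L)$.

It remains to show that $G'$ is ripe. Item $j'$ is mature at $G'$. So the new budget $\beta$ of the mature items at $G'$ satisfies
\[
\beta\ge K'(G')-1+\lambda\tilde\sigma(G')+\rho c_{j'} .
\]
For $i\in T$, define
\[
g_i:=R\bigl(c_i\wedge w_i^s(G')\bigr)-\bigl(c_i\wedge w_i(s)\bigr)-c_i .
\]
Substitute the definition of $K'$, using $\min\{H^s(G'),\Lambda\}=\Lambda$ and $w(T,s)=\sigma(s)+\sum_{i\in T}(c_i\wedge w_i(s))$. We obtain
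\begin{align*}
\beta&\ge\Lambda-\sigma(s)-\tilde\sigma(L)-2+\sum_{i\in T}g_i+\rho c_{j'}\\
&\ge\bigl(K(u)+\lambda\sigma(u)-1\bigr)+\rho+\sum_{i\in T}g_i+\rho c_{j'}\\
&\ge\rho-\sum_i\pi_i(u)+\sum_{i\in T}g_i+\rho c_{j'} .
\end{align*}
The second line uses Claim~\ref{cl:surplus}. The third uses \eqref{eq:pi} and $B^*(u)\ge0$.

If $\pi_i(u)>0$, then $i\in T^+$. Every $i\in T^+$ has $g_i\ge\pi_i(s)\ge\pi_i(u)$. Every $i\in P$ is mature at $G'$, so $g_i\ge\rho c_i$. Finally, the maximality of $P$ and Claim~\ref{cl:budget} give
\[
c(P)+c_{j'}\ge\sum_{i\in P}n_i+n_{j'}>B^*(s)\ge\rho .
\]
Hence $\beta\ge\rho+\rho^2\ge V/\lambda$ by \eqref{eq:facts}. So $G'$ is ripe, with $b=\rho+\rho^2$ and $z=G'$.
\end{proof}

\section{Deferred Proof in Section~\ref{sec:rand}}\label{app:rand}
\begin{restated}[Theorem~\ref{thm:rand}]
For arbitrary continuous delay functions, the algorithm of Section~\ref{sec:rand} is $(3+\sqrt5)/2$-competitive against an oblivious adversary.
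\end{restated}
\begin{proof}
We first check that the algorithm is well defined. If $F=G$, then $B_M(F)\ge K(G)-1=\rho$. Otherwise, the computation in Lemma~\ref{lem:ripe} gives $B_M(F)\ge\rho$, and $M\neq\emptyset$ because $K\le\lambda<R$. As in \eqref{eq:lr}, it follows that $\ell+r\ge\rho$.

Let $n:=c_j-\lambda w_j(F)$. Then $X(F)=-n$ and $X(\mu_j)=\lambda c_j-w_j(F)\ge\lambda n$. Since $pn=\ell$, the nondecreasing function \eqref{eq:Krand} satisfies
\[
K'(F)=0\qquad\text{and}\qquad K'(\mu_j)\ge\ell+Rr+\lambda\ell\ge R\rho=\lambda .
\]
So the new certificate has the required form.

An order may be empty, and we still charge it the joint cost. After an empty order, either the certificate is trivial or $j$ is pending and matures at the new time $G$. So the next order, if there is one, serves a request. The number of cycles is therefore bounded in terms of the input, and all requests are served.

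\emph{Adjusted credit.} Fix the input and an optimal schedule $\Off$. For the $k$-th lottery, let $F_k$, $p_k$ and $X_k$ be as in the algorithm. Let $j_k$ be its item, $\mathcal Q_k$ the requests for $j_k$ pending at $F_k$, and $f_k$ their total delay at $F_k$. Let $G_k$ be the time at which this delay reaches $c_{j_k}$. Let $\tau_k$ be the time of the first order of $\Off$ after $F_k$, or $\infty$ if there is none.

For $t\ge s\ge F_k$, let $\theta_k^s(t):=t\wedge G_k\wedge\tau_k$ if $\tau_k\le s$, and $\theta_k^s(t):=t\wedge G_k$ otherwise. For a won lottery, we also keep a lasting copy $\gamma_k^s(t)$ of the earmark of $j_k$. It equals $c_{j_k}$ if $\Off$ served a request of $\mathcal Q_k$ by time $F_k$. Otherwise it is the minimum of $c_{j_k}$ and the delay charged to $\mathcal Q_k$ in $\cost^s(t)$. Summing over the lotteries held so far, define
\[
\widehat\Psi^s(t):=\Psi^s(t)+\sum_kp_kX_k\bigl(\theta_k^s(t)\bigr)-\sum_{k\text{ won}}\bigl(R\gamma_k^s(t)-f_k-c_{j_k}\bigr).
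\]

Parts (a) and (b) of Lemma~\ref{lem:credit} hold for $\widehat\Psi$ as well. In the first case of (b), the new terms do not change. In (a) and in the second case of (b), the terms $p_kX_k$ do not decrease. Any growth of $\gamma_k$ is covered by the delay that $\Off$ pays for $\mathcal Q_k$. The algorithm has already served these requests, so the proof of Lemma~\ref{lem:credit} did not use that delay.

\emph{Soundness.} We show by induction that the certificates are sound for $\widehat\Psi$. By (b) and (a), just before the order we have $\widehat\Psi^F(t)\ge Q(F)$ for all $t\ge F$. If the lottery is won, the effect of buying $j$ on $\Psi^F(t)$ is cancelled exactly by the new term in the last sum. So for either outcome and all $t\in[F,\mu_j]$, Lemma~\ref{lem:credit}(c) shows that the order leaves
\[
\widehat\Psi^F(t)\ge Q(F)+R\sum_{i\in S}\bigl(c_i\wedge w_i^F(t)\bigr)-1-c(S)-w(S,F)+pX(t)=K'(t).
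\]
No remaining item has surplus on $[F,\mu_j]$, so the new certificate is sound. If no item is rejected, the same bound without $pX(t)$ leaves a credit of at least $\ell\ge0$.

\emph{Conclusion.} Choose $s$ beyond all orders of both schedules and all times $G_k$. By (a) and (b), $\widehat\Psi^s(s)\ge0$. Let $Y_k:=X_k(G_k\wedge\tau_k)$. For a won lottery, $\gamma_k^s(s)$ is at least the delay of $\mathcal Q_k$ at time $G_k\wedge\tau_k$. Thus $R\gamma_k^s(s)-f_k-c_{j_k}\ge Y_k$, and
\[
\sol\le R\cdot\opt+\sum_k\bigl(p_k-\mathbf 1[\text{lottery $k$ is won}]\bigr)Y_k .
\]
Since the input and $\Off$ are fixed, $p_k$ and $Y_k$ are determined before the $k$-th coin is flipped. The sum has a bounded number of terms, so its expectation is zero.
\end{proof}

\section{Deferred Proof in Section~\ref{sec:lb}}\label{app:lb}
\begin{proof}[Proof of Theorem~\ref{thm:lb}]
We follow the approach of \citet{bienkowski2014}. Let $\lambda:=1+\rho$, $R:=2+\rho$ and $\kappa:=1+\rho-\rho^2$. There are items $0,1,\dots,N$, with $c_0=0$ and $c_i=\rho$ for $i\ge1$. Put $T_i:=1+i\rho$ and $D:=RT_N$, and fix $\varepsilon\in(0,1/2)$.

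The input consists of \emph{rounds}. A round of scale $h$ releases one request for each item $i$, with rate $h\varepsilon^i$. It proceeds in stages $i=0,1,\dots,N$. Stage $i$ ends as soon as request $i$ is served or its delay reaches $D$. Let $\delta$ be its delay at that moment.

Let $Y_i$ be the cost of the algorithm's orders in the round so far, plus the delays of requests $0,\dots,i$. Let $Z_0:=\delta\wedge1$, and $Z_i:=T_{i-1}+(\delta\wedge\rho)$ for $i\ge1$. The adversary ends the round after stage $i$ if $Y_i\ge RZ_i$ or $i=N$.

We show by induction that if $Y_i<RZ_i$, then no later request of the round has been served, and $Y_i\ge RT_i-\kappa$. Note that $Y_i<RZ_i$ implies $\delta<D$, so request $i$ has been served.

Let $i=0$. If another item had been ordered, we would have $Y_0\ge\delta+1+\rho\ge RZ_0$. Further, $1+\delta\le Y_0<R\delta$ gives $\delta>1/\lambda=\rho^2$. Thus $Y_0\ge1+\rho^2=R-\kappa$.

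Let $i\ge1$. By the induction hypothesis, $Y_i\ge RT_{i-1}-\kappa+\delta+1+\rho$. If a later item had been ordered, the algorithm would have paid another $\rho$, and
\[
Y_i-RZ_i\ge1+2\rho-\kappa+\delta-R(\delta\wedge\rho)\ge1+2\rho-\kappa-\lambda\rho=0 .
\]
Further, $Y_i<RZ_i$ gives $\lambda\delta>1+\rho-\kappa=\rho^2$, so $\delta>\rho^4$. Since $\rho^4+1+\rho=R\rho$, we get $Y_i\ge RT_i-\kappa$. This completes the induction.

Hence the final values $Y$ and $Z$ of each round satisfy $Y\ge(R-\kappa/T_N)Z$ and $Y\ge1$. Suppose that the round ends after stage $i$. An offline schedule pays at most $Z$ for requests $0,\dots,i$ during the round. It does nothing if $i=0$ and $\delta\le1$. Otherwise it orders items $0,\dots,i$ at the start of the round, leaving out item $i$ if $i\ge1$ and $\delta<\rho$. The later requests accumulate a delay of at most $2D\varepsilon$ during the round.

A round of scale $h$ lasts at most $D/(h\varepsilon^N)$. We play $n$ rounds, with scales growing and gaps shrinking so fast that all rounds after one of scale $h$ finish within time $\varepsilon/(2h)$ of its end. The requests left over from a round then accumulate a further delay of at most $\varepsilon$. One last order of cost $T_N$ serves them all. Since $\sol\ge n$,
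\[
\opt\le\frac{\sol}{R-\kappa/T_N}+(2D+1)\,\varepsilon\cdot\sol+T_N .
\]
Letting $n\to\infty$, then $\varepsilon\to0$, and then $N\to\infty$ proves the theorem.
\end{proof}

\end{document}
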